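\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\ddF}{d_{\mathrm{dF}}}
\newcommand{\tO}{\widetilde O}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\LR}{\mathsf{LR}}

\title{$(5+\eps)$-Approximation of Fr\'echet Distance in $\tO(n+(nm)^{4/5})$ Time,\\
and a Superlinear Lower Bound in Metric Spaces}
\author{Claude}
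\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give deterministic $(5+\eps)$-approximation algorithms for the continuous
and discrete Fr\'echet distances between curves with $n$ and $m\le n$ vertices
in $\R^d$, for fixed $d$. They run in $\tO_{d,\eps}(n+(nm)^{4/5})$ time, which
is $\tO_{d,\eps}(n^{8/5})$ when $m=n$. Liu and Wang obtained the same factor in
$\tO(nm^{8/9})$ and $\tO(nm^{4/5})$ time, respectively. For $m=n$, the best
previous exponent for any factor below $7$ was $5/3$, due to van der Horst and
Ophelders. The exponent $8/5$ was known with factor $7+\eps$ for the discrete
distance, due to Katz. The gain comes from replacing both curves at once by
pieces of two short dictionaries.

We also show that no constant factor is achievable in $n^{1+o(1)}$ time in
general metric spaces. Every randomized $\alpha$-approximation of the discrete
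Fr\'echet distance needs $n^{1+\Omega(1/\alpha^2)}$ distance queries. This bound
is unconditional.
\end{abstract}

%======================================================================
\section{Introduction}\label{sec:intro}
%======================================================================

The \emph{Fr\'echet distance} compares two curves by traversing both from start
to end, never moving backward, while keeping the two moving points as close as
possible. For polygonal curves $\tau,\sigma:[0,1]\to\R^d$ with $n$ and $m\le n$
vertices, the \emph{continuous} distance is
\[
 \dF(\tau,\sigma)=\min_{f,g}\ \max_{t\in[0,1]}\|\tau(f(t))-\sigma(g(t))\|,
\]
where $f$ and $g$ range over the continuous nondecreasing surjections of
$[0,1]$. In the \emph{discrete} distance $\ddF(\tau,\sigma)$, the two points
occupy vertices only, and each step moves one or both of them to the next
vertex. This version is defined for point sequences in any metric space.

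\paragraph{Exact algorithms.}
The continuous distance can be computed in $O(nm\log(nm))$ time~\cite{AG95} and
the discrete distance in $O(nm)$ time~\cite{EM94}. Later work has saved only
logarithmic factors; see Chan and Hair~\cite{CH26}.

\paragraph{Hardness and lower bounds.}
Under the Orthogonal Vectors Hypothesis, neither distance can be computed in
strongly subquadratic time~\cite{Bri14}. The same holds for approximation within
any factor below $3$, already on the line~\cite{BOS19}. These reductions say
nothing about larger factors.

\paragraph{Approximation algorithms.}
Cheng, Huang, and Zhang~\cite{CHZ25} found the first constant-factor
approximation in strongly subquadratic time. Liu and Wang~\cite{LW26} lowered
its factor from $7+\eps$ to $5+\eps$ and improved its running time.
Independently, van der Horst and Ophelders~\cite{HO26} reached factor $3+\eps$
in $\tO(nm^{2/3})$ time. Blank~\cite{Bla26} gave factor $3+\eps$ in
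$\tO(n+m^2)$ time.

Two recent papers trade accuracy for speed. For the discrete distance and $m=n$,
Katz~\cite{Kat26} obtains factor $2^{k+1}-1+\eps$ in $\tO(n^{3/2+1/(4k+2)})$
time, in particular factor $7+\eps$ in $\tO(n^{8/5})$ time. Huang, Wang, and
Zhang~\cite{HWZ26} obtain $O(n^{1+\gamma})$ time for every $\gamma>0$, with a
factor whose bound is doubly exponential in $\gamma^{-1}\log(2/\gamma)$.
Table~\ref{tab} lists these results.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Variant & Guarantee & Running time & Reference\\
\midrule
Both & $7+\eps$, randomized & $\tO(nm^{0.99})$ & \cite{CHZ25}\\
Continuous & $5+\eps$, randomized & $\tO(nm^{8/9})$ & \cite{LW26}\\
Discrete & $5+\eps$, randomized & $\tO(nm^{4/5})$ & \cite{LW26}\\
Both & $3+\eps$ & $\tO(n+m^2)$ & \cite{Bla26}\\
Both & $3+\eps$ & $\tO(nm^{2/3})$ & \cite{HO26}\\
Both & $7$ (decision) & $\tO(n+m^{5/3})$ & \cite{HO26}\\
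Discrete, $m=n$ & $2^{k+1}-1+\eps$ & $\tO(n^{3/2+1/(4k+2)})$ & \cite{Kat26}\\
Both & $\exp\exp O(\gamma^{-1}\log(2/\gamma))$ & $O(n^{1+\gamma})$ & \cite{HWZ26}\\
\midrule
Both & $5+\eps$ & $\tO(n+(nm)^{4/5})$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Constant-factor approximations in fixed dimension, with $m\le n$.}
\label{tab}
\end{table}

\paragraph{Our results.}
We approximate both distances within $5+\eps$, deterministically, in
$\tO_{d,\eps}(n+(nm)^{4/5})$ time (Theorem~\ref{thm:main}). For $m=n$, this is
to our knowledge the first algorithm with a factor below $7$ and an exponent
below $5/3$. The improvement over all previous algorithms with a factor below
$7$ is polynomial whenever $m\le n\le m^{3/2-\Omega(1)}$. For larger $n$ we use
Blank's algorithm. Our discrete decision procedure has gap exactly $5$ and works
in every metric space.

The result one would most like is factor $3+\eps$ in $n^{1+o(1)}$ time. We do not
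settle this in $\R^d$. In general metric spaces, the setting of~\cite{HO26} and
of our decision procedure, we show that it is false, even with any other
constant in place of $3$. Every randomized $\alpha$-approximation of $\ddF$ makes
\[
 \Omega_\alpha\bigl(n^{1+1/(50(\alpha+1)^2)}\bigr)
\]
distance queries (Theorem~\ref{thm:lower}). Thus the factor must grow as the
exponent approaches $1$, as it does in~\cite{HWZ26}, unless the algorithm uses
more about the space than the triangle inequality.

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} sets
up the reachability tools. Section~\ref{sec:gap} gives one decision procedure
for both distances, and Section~\ref{sec:approx} derives the approximation
algorithms from it. Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:discussion} states what remains open.

%======================================================================
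\section{Overview}\label{sec:overview}
%======================================================================

Fix a threshold $\delta$, and take $m=n$ for this discussion. Following Cheng,
Huang, and Zhang~\cite{CHZ25}, recent algorithms replace a piece of one curve by
a nearby \emph{surrogate} whose reachability information has been precomputed. A
surrogate at distance $\delta$ raises the threshold to $2\delta$, and converting
the answer back gives $3\delta$. Van der Horst and Ophelders~\cite{HO26} showed
how to find such surrogates by a monotone scan. If the idea is applied a second
time inside the first application, the factor becomes $7$.

\paragraph{Two-sided surrogates.}
We replace pieces of $\sigma$ by subcurves of $\tau$ and, at the same time,
pieces of $\tau$ by subcurves of $\sigma$. Both searches run on the input at
threshold $\delta$, so their errors add. The new threshold is $3\delta$, and
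converting back gives $5\delta$. If the surrogates on each side come from a
\emph{dictionary} of length $n/x$, then the precomputation takes only
$\tO((n/x)^2)$ time.

\paragraph{Leaders and dictionaries.}
Consider a collection of $\ell\times\ell$ squares of the free-space diagram. In
$\tO(\ell\mu)$ time per square, the scan finds surrogates for pieces of length
$\mu$. It covers an initial part of the square's vertical side, at least as far
as any path from the bottom can climb. In each row of squares, call the $x$
squares that cover the most the \emph{leaders}. Every other square in that row
can borrow the surrogates of any leader. A hitting set for the leaders of all
rows is therefore a dictionary, and it has length $\tO(n/x)$. We do the same for
columns.

Only leaders are subdivided, so the scans cost $\tO(xn\mu)$ per level. Using the
precomputed information in all other squares costs $\tO(n^2/\mu)$. The three
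costs balance at $x=n^{1/5}$ and $\mu=n^{2/5}$. The split into frequently and
rarely matched pieces descends from the sampling steps of~\cite{CHZ25,LW26}, and
it resembles the dense/sparse split used for edit distance
in~\cite{CDGKS18}. Here it is deterministic and is applied to both curves at
every scale.

\paragraph{Corner paths.}
A scan from the bottom of a square gives surrogates for the rows that a path
visits, but not for its columns. We therefore cut paths into \emph{corner paths},
which join two adjacent sides of a rectangle. A scan from one side handles the
rows, and a scan from the other handles the columns. Steep and flat paths force
us to use rectangles of all aspect ratios. We can afford this because the
surrogates of the long side lie in a subcurve no longer than the short side.

\paragraph{The lower bound.}
We plant many candidate matchings, called \emph{lanes}, and hide a short gap in
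each. The distance is small if some lane has no gap. The difficulty is that, at
threshold $\alpha$, one can also follow compositions of several lanes, and these
might bypass the gaps. We prevent this by choosing the lanes as the generators of
a free group of M\"obius maps whose short words have disjoint graphs.

%======================================================================
\section{Preliminaries}\label{sec:prelim}
%======================================================================

The notation $\tO$ hides factors polylogarithmic in $n$, and subscripts indicate
further dependence on $d$ or $\eps$. We use the real RAM. The continuous
algorithm also uses square roots and the floor function.

\subsection{Curve notation and reachability}

In Sections~\ref{sec:prelim} and~\ref{sec:gap}, a \emph{curve} is a finite
sequence of points in a metric space. We identify a point with its position in
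the sequence. Some positions, including the first and the last, are
\emph{breakpoints}. The part between two consecutive breakpoints, ends included,
is an \emph{edge}. For the discrete distance every point will be a breakpoint.
For the continuous distance an edge will be a finely sampled segment.

A subcurve $X[x,x']$ inherits the breakpoints of $X$, and its two ends also count
as breakpoints. We write $|X|$ for the number of edges, with $|X|=1$ for a single
point. By repeating last points, we assume that $n=|\tau|$ and $m=|\sigma|$ are
powers of two. A subcurve of $\tau$ or $\sigma$ is \emph{dyadic} if it is
obtained by repeatedly halving the edge sequence.

A pair $(x,y)$ of the rectangle $X\times Y$ is \emph{$\rho$-free} if its two
points are at distance at most $\rho$. A \emph{$\rho$-path} is a sequence of
$\rho$-free pairs with steps $(1,0)$, $(0,1)$, or $(1,1)$. If it leads from $s$
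to $t$, then $t$ is \emph{$\rho$-reachable} from $s$. We write $s\le t$ for the
coordinatewise order. A \emph{$\rho$-matching} of $X$ and $Y$ is a $\rho$-path
from the first pair to the last. We use two standard facts throughout. Any
contiguous part of a $\rho$-matching is a $\rho$-matching of two subcurves. Also,
$\ddF$ satisfies the triangle inequality.

We draw $X$ horizontally. The pairs on the left and bottom sides are
\emph{entrances}, and those on the top and right sides are \emph{exits}. Each of
these two sets is ordered by $\preceq$ along the boundary, from the top-left
corner to the bottom-right corner.

\begin{lemma}[Crossing; see~\cite{AG95}]\label{lem:cross}
Let $s\preceq s'$ be entrances and $t'\preceq t$ exits. Every path from $s$ to
$t$ shares a pair with every path from $s'$ to $t'$.
\end{lemma}
\begin{proof}
The allowed steps, drawn as segments, form a plane graph in the rectangle. The
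order of the four ends on the boundary forces the paths to intersect, and they
can do so only at a vertex.
\end{proof}

We fix $r>0$ and $\eta\in[0,r]$, and put $e=r+\eta$. We assume the following for
every $\rho\le5r$ and all points and edges of $\tau$ and $\sigma$.
\begin{enumerate}
\item[(A1)] An edge has $O(1)$ points within distance $\rho$ of a given point,
and they can be listed in $O(1)$ time.
\item[(A2)] If $s\le t$ are $\rho$-free pairs in the product of two edges, then
there is a $(\rho+\eta)$-path from $s$ to $t$. The first pair of this path with a
given first or second coordinate can be found in $O(1)$ time.
\end{enumerate}
When every point is a breakpoint, both assumptions hold with $\eta=0$.

\subsection{Reachability primitives}

The \emph{skeleton} of $X\times Y$ at radius $\rho$ is the following directed
acyclic graph. Its vertices are the $\rho$-free pairs in which at least one
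coordinate is a breakpoint. It has an arc from $s$ to $t\neq s$ whenever $s\le t$
and both lie in one product of two edges. By (A1), it can be built in
$O(|X||Y|)$ time. A $\rho$-path between two vertices gives a directed path, by
keeping only the skeleton vertices on it. By (A2), a directed path gives a
$(\rho+\eta)$-path.

The next structure is essentially that of Alt and Godau~\cite{AG95}. Dyadic
families of such structures are also used in~\cite{LW26,HO26,HWZ26}. Call an
entrance \emph{live} if it reaches some exit in the skeleton. For an exit $t$,
let $\lo(t)$ and $\hi(t)$ be the first and last entrances that reach $t$ in the
skeleton, if there are any. These data form the \emph{table} of $X\times Y$ at
radius $\rho$. A forward and a backward pass compute it in $O(|X||Y|)$ time. The
table \emph{accepts} $(s,t)$ if $s$ is live and $\lo(t)\preceq s\preceq\hi(t)$.

\begin{lemma}[Tables]\label{lem:table}
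Let $s$ be an entrance and $t$ an exit. If $t$ is $\rho$-reachable from $s$, then
$(s,t)$ is accepted. If $(s,t)$ is accepted, then $t$ is $(\rho+\eta)$-reachable
from $s$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, take a $(\rho+\eta)$-path from $s$
to some exit $t'$. If $t'\preceq t$, then by Lemma~\ref{lem:cross} it meets a
$(\rho+\eta)$-path from $\lo(t)$ to $t$. Otherwise it meets such a path from
$\hi(t)$ to $t$. In both cases we switch paths at the common pair.
\end{proof}

\subsection{Networks}

A \emph{$(\rho,\rho')$-network} for a rectangle is a directed graph whose
vertices include the $\rho$-free entrances and exits, called \emph{terminals}. It
must have two properties.
\begin{itemize}
\item \emph{Completeness.} If an exit $t$ is $\rho$-reachable from an entrance
$s$, then the graph has a path from $s$ to $t$.
\item \emph{Soundness.} If the graph has a path from a terminal $s$ to a terminal
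$t$, then $t$ is $\rho'$-reachable from $s$.
\end{itemize}
For example, the skeleton is a $(\rho,\rho+\eta)$-network.

Networks can be \emph{glued}. Let $X$ be cut into pieces $X_1,\dots,X_a$, with
consecutive pieces sharing an end. Given $(\rho,\rho')$-networks for all
$X_i\times Y$, identifying equal terminals gives one for $X\times Y$.
Completeness follows by cutting a $\rho$-path at the dividing lines. Soundness
follows by cutting a directed path at the terminals.

A matching is \emph{stored} if the first of its pairs that contains a given point
of either curve can be found in $O(\log n)$ time. The cost in the next lemma does
not depend on the length of the surrogate $\widehat X$.

\begin{lemma}[Substitution]\label{lem:subst}
Suppose we have a stored $e$-matching of $X$ and $\widehat X$, and the table of
$\widehat X\times Y$ at radius $\rho+e$. Then a $(\rho,\rho+2e+\eta)$-network for
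$X\times Y$ can be built in $\tO(|X|+|Y|)$ time.
\end{lemma}
\begin{proof}
Let $\varphi(x)$ be the first point of $\widehat X$ matched to $x$. For a
$\rho$-free entrance $s=(x,y)$, put $\hat s=(\first(\widehat X),y)$ if $s$ is on
the left side, and $\hat s=(\varphi(x),y)$ otherwise. For a $\rho$-free exit
$t=(x',y')$, put $\hat t=(\last(\widehat X),y')$ if $t$ is on the right side, and
$\hat t=(\varphi(x'),y')$ otherwise. Then $\hat s$ is a $(\rho+e)$-free entrance
of $\widehat X\times Y$, and $\hat t$ is a $(\rho+e)$-free exit. If $s\le t$, the
stored matching restricts to an $e$-matching of $X[x,x']$ with the part of
$\widehat X$ between $\hat s$ and $\hat t$.

We connect $s$ to $t$ when $s\le t$ and the table accepts $(\hat s,\hat t)$. If
$t$ is $\rho$-reachable from $s$, then $\hat t$ is $(\rho+e)$-reachable from
$\hat s$, so the two are connected. If they are connected, then $\hat t$ is
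$(\rho+e+\eta)$-reachable from $\hat s$ by Lemma~\ref{lem:table}. Hence $t$ is
$(\rho+2e+\eta)$-reachable from $s$.

It remains to represent these connections compactly. By (A1) there are
$O(|X|+|Y|)$ terminals. List the entrances $s$ with $\hat s$ live in
$\preceq$-order. The map $s\mapsto\hat s$ weakly preserves this order, and the
entrances with $s\le t$ form an interval in it. So the entrances connected to a
given $t$ form an interval of the list, which binary search finds. Build a
balanced binary tree over the list, with arcs directed toward the root. For each
$t$, add arcs to $t$ from the $O(\log n)$ tree nodes that partition its interval.
\end{proof}

%======================================================================
\section{Gap-Decision Algorithm}\label{sec:gap}
%======================================================================

\begin{theorem}[Gap decision]\label{thm:gap}
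Assume \textup{(A1)} and \textup{(A2)}, and let $m\le n$. There is a
deterministic algorithm that accepts if $\ddF(\tau,\sigma)\le r$ and rejects if
$\ddF(\tau,\sigma)>5r+5\eta$. It runs in $\tO((nm)^{4/5}+n\sqrt m)$ time.
\end{theorem}

The algorithm has two parameters, a piece length $\mu\le m$ that is a power of
two, and a budget $K\ge n$. It builds one sparse directed graph and then searches
it.

\subsection{Covers}

Let $I$ be a dyadic subcurve of one input curve, and let $Y$ be a subcurve of the
other. A \emph{cover of $Y$ in the host $I$} cuts $Y$ into pieces
$Y_1,\dots,Y_b$, with consecutive pieces sharing an end. For each $k$ it gives a
subcurve $\widehat Y_k$ of $I$ and a stored $e$-matching of $Y_k$ and
$\widehat Y_k$. We require that each \emph{surrogate} $\widehat Y_k$ is dyadic or
lies within one edge, and that two surrogates share at most one point. In
particular,
\begin{equation}\label{eq:length}
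 \sum_{k}|\widehat Y_k|=O(|I|+b).
\end{equation}

The scan in the next lemma is the surrogate search of van der Horst and
Ophelders~\cite[Section~4]{HO26}, which also appears in~\cite{HWZ26,Kat26}. We
prove it in the form we need.

\begin{lemma}[Scan]\label{lem:scan}
Let $I$ and $J$ be dyadic subcurves, one from each input curve, and let
$p\le|J|$ be a power of two. In $\tO(|I||J|/p+|J|)$ time one can compute a
possibly empty prefix $Y$ of $J$ and a cover of $Y$ in $I$ with $O(p\log n)$
pieces. Every $r$-path in $I\times J$ from the bottom side to the right or top
side lies in $I\times Y$.
\end{lemma}
\begin{proof}
Cut $J$ into equal parts $J_1,\dots,J_p$, and let $z_0=\first(I)$. In step $k$,
explore the skeleton of $I[z_{k-1},\last(I)]\times J_k$ at radius $r$, starting
from all its bottom vertices. Build and explore it one edge of $I$ at a time, and
stop after the first edge over which a top vertex is reached. Let $z_k$ be the
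first coordinate of the leftmost such vertex. By (A2), a directed path to that
vertex gives an $e$-matching of $J_k$ with a subcurve of $I[z_{k-1},z_k]$. We
store it as the list of its skeleton vertices.

If no top vertex is reached in step $k$, the scan ends. If some vertex on the
right side was reached, we take the highest one. A directed path to it matches a
prefix of $J_k$, which becomes the last piece. Let $Y$ be the union of the pieces
found.

We claim that an $r$-path starting on the bottom side of $I\times J$ meets the
top line of $J_k$ only at or after $z_k$. By induction, its part in $J_k$ starts
at or after $z_{k-1}$. So step $k$ can reach each of its pairs on the top line,
and the claim follows. For the same reason, if the scan ends in step $k$, then
the path does not reach the top line of $J_k$. If it ends on the right side
within $J_k$, it ends no higher than the last piece. This proves the containment.

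The points $z_k$ never move backward, so the steps examine $O(|I|+p)$ edges of
$I$ in total. Each edge costs $O(|J|/p)$. Finally, split each surrogate into
$O(\log n)$ dyadic subcurves and at most two parts of edges, and cut its matching
accordingly.
\end{proof}

By reversing and exchanging the curves, we can scan from any of the four sides.

\subsection{Tasks}

A \emph{task} consists of dyadic subcurves $I\subseteq\tau$ and
$J\subseteq\sigma$ with $|I|,|J|\ge\mu$, together with a type. The type names a
source side and a target side of $I\times J$:
\[
\begin{array}{l|l|l}
\text{type}&\text{source and target}&\text{allowed when}\\\hline
\BR&\text{bottom to right}&\text{always}\\
\LT&\text{left to top}&\text{always}\\
\BT&\text{bottom to top}&|I|=\mu\\
\LR&\text{left to right}&|J|=\mu
\end{array}
\]
The \emph{paths of the task} are the $r$-paths in $I\times J$ from the source
side to the target side. The \emph{width} of a task is $\min\{|I|,|J|\}$, and its
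\emph{length} is $\max\{|I|,|J|\}$. It is \emph{thin} if its width is $\mu$, and
\emph{thick} otherwise. A thick task has type $\BR$ or $\LT$. Exchanging the two
curves swaps $\BR$ with $\LT$ and $\BT$ with $\LR$. We may therefore state the
lemmas below for $|I|\le|J|$ and the types $\BR$, $\LT$, and $\BT$.

The \emph{children} of a thick task with $|I|\le|J|$ are the tasks of types
$\BR$, $\LT$, and (where allowed) $\BT$ on the rectangles $I'\times J'$. Here
$J'$ is a half of $J$, and $I'$ is any dyadic subcurve of $I$ with $|I'|\ge\mu$.
Children have smaller area than their parent.

\begin{lemma}[Splitting]\label{lem:split}
Every path of a thick task is a concatenation of paths of its children. If the
task has width $w$, then the widths of its children sum to $O(w\log n)$.
\end{lemma}
\begin{proof}
Let $J_1,J_2$ be the lower and upper halves of $J$. A $\BR$ path either stays in
$I\times J_1$, or it crosses $I\times J_1$ from bottom to top and continues as a
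$\BR$ path of $I\times J_2$. An $\LT$ path either stays in $I\times J_2$, or it
is an $\LT$ path of $I\times J_1$ followed by a bottom-to-top path of
$I\times J_2$.

It remains to treat a bottom-to-top path of $I\times J'$. Let $I'\subseteq I$ be
a smallest dyadic subcurve with $|I'|\ge\mu$ such that the path lies in
$I'\times J'$. If $|I'|=\mu$, it is a path of a $\BT$ child. Otherwise it starts
in the left half of $I'$ and ends in the right half. Cutting it at the middle
line gives a $\BR$ path of the left half and an $\LT$ path of the right half.

For the last claim, the subcurves $I'$ of any one size have total length $|I|$.
\end{proof}

\subsection{Two-sided transfer}

The \emph{ports} of a task are the $r$-free pairs on its source and target sides.
A \emph{gadget} for the task is a directed graph on its ports and some private
vertices, with the following properties.
\begin{enumerate}
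\item[(G1)] If the task has a path from $s$ to $t$, then so does the gadget.
\item[(G2)] If the gadget has a path from a port $s$ to a port $t$ whose inner
vertices are private, then $t$ is $(5r+5\eta)$-reachable from $s$.
\end{enumerate}
A task without paths needs no arcs. A subrectangle $X\times Y$ of $I\times J$ is
\emph{sufficient} if it contains all paths of the task, and its source and target
sides lie on those of $I\times J$.

\begin{lemma}[Replacing the long side]\label{lem:long}
Let $X\times Y$ be sufficient for a task of type $\BR$, $\LT$, or $\BT$. Suppose
we have a cover of $Y$ with $b$ pieces, and an $(r+e,\,r+3e+\eta)$-network for
each $X\times\widehat Y_k$. Then a gadget can be built in $\tO(b|X|+|Y|+b)$
additional time.
\end{lemma}
\begin{proof}
Let $\widehat Y$ be the sequence obtained by writing
$\widehat Y_1,\dots,\widehat Y_b$ one after another, without merging their ends.
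The stored matchings concatenate to an $e$-matching of $Y$ and $\widehat Y$. Let
$\psi(y)$ be the first point matched to $y$.

Take disjoint private copies of the $b$ networks. For $k<b$ and $x\in X$, add an
arc from $(x,\last(\widehat Y_k))$ to $(x,\first(\widehat Y_{k+1}))$ whenever
both are terminals. Give each port $(x,y)$ of $X\times Y$ an \emph{image}. It is
$(x,\first(\widehat Y))$ for the bottom side, $(x,\last(\widehat Y))$ for the top
side, and $(x,\psi(y))$ for the left or right side. Images are $(r+e)$-free, so
they are terminals. Add an arc from each source port to its image, and an arc to
each target port from its image. A corner port gets both arcs.

For (G1), cut a path of the task at the ends of the pieces $Y_k$. By the triangle
inequality, the part in $X\times Y_k$ yields an $(r+e)$-path from an entrance to
an exit of $X\times\widehat Y_k$. Its ends have the same $X$-coordinates as
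before. The networks and the added arcs join these parts.

For (G2), let $s=(x,y)$ and $t=(x',y')$. A directed path between their images
gives an $(r+3e+\eta)$-matching of $X[x,x']$ with the part of $\widehat Y$
between the images. For each of the three types, $s$ is on the bottom side or $t$
is on the top side. This part of $\widehat Y$ is therefore matched to $Y[y,y']$
by a prefix or a suffix of the $e$-matching. So $t$ is reachable from $s$ at
radius $r+4e+\eta=5r+5\eta$.
\end{proof}

\begin{lemma}[Thin tasks]\label{lem:thin}
A gadget for a thin task of length $\ell$ can be built in $\tO(\mu^2+\ell)$ time.
\end{lemma}
\begin{proof}
We have $|I|=\mu$ and $|J|=\ell$. Apply Lemma~\ref{lem:scan} with $p=\ell/\mu$,
scanning from the top for type $\LT$ and from the bottom otherwise. If the
covered part $Y$ is empty, or if the type is $\BT$ and $Y\ne J$, then the task
has no paths. Otherwise $I\times Y$ is sufficient. Apply Lemma~\ref{lem:long} to
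the skeletons of the rectangles $I\times\widehat Y_k$ at radius $r+e$.
By~\eqref{eq:length}, these have total size $\tO(\mu(\mu+\ell/\mu))$.
\end{proof}

Now consider a thick task of width $w$ and length $\ell$. We scan it twice, once
from its source side and once from its target side. For type $\BR$, this covers a
prefix of $J$ in $I$ and a suffix of $I$ in $J$. For type $\LT$, it covers a
suffix of $J$ in $I$ and a prefix of $I$ in $J$. We use $p=\ell/\mu$ to cover the
long side, and $p=\min\{w,\ell/\mu\}$ to cover the short side. The two scans take
\begin{equation}\label{eq:scan}
 \tO(\mu w+\ell)
\end{equation}
time. If one covered part is empty, the task has no paths. Otherwise the product
of the two covered parts is sufficient, and it remains so if either part is
extended within $I$ or $J$.

A \emph{class} is a set of tasks with the same $|I|$, the same $|J|$, and the
same type. A \emph{row donor} for a thick task on $I\times J$ is a task of its
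class on some $I^*\times J$ that covers at least as much of $J$. A \emph{column
donor} is a task of its class on some $I\times J^*$ that covers at least as much
of $I$.

\begin{lemma}[Thick tasks]\label{lem:thick}
Let a thick task on $I\times J$ have a row donor on $I^*\times J$ and a column
donor on $I\times J^*$. Suppose we have the tables at radius $r+2e$ for all
products of a dyadic subcurve of $I^*$ and one of $J^*$, in both orders. Then a
gadget can be built in $\tO(|I||J|/\mu)$ time.
\end{lemma}
\begin{proof}
Let $|I|=w\le\ell=|J|$, and assume that neither covered part of the task is
empty. The row donor gives a cover of some $Y\subseteq J$ in $I^*$ with
$b=\tO(\ell/\mu)$ pieces. The column donor gives a cover of some $X\subseteq I$
in $J^*$ with $a=\tO(\min\{w,\ell/\mu\})$ pieces. The rectangle $X\times Y$ is
sufficient.

We build an $(r+e,\,r+3e+\eta)$-network for each $X_i\times\widehat Y_k$. If
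$\widehat Y_k$ lies within one edge, we use the skeleton at radius $r+e$.
Otherwise $\widehat Y_k$ is dyadic, and we apply Lemma~\ref{lem:subst} with
$\rho=r+e$. The table of $\widehat X_i\times\widehat Y_k$ is given if
$\widehat X_i$ is dyadic. If $\widehat X_i$ lies within one edge, we compute that
table in $O(|\widehat Y_k|)$ time. In every case the cost is
$\tO(|X_i|+|\widehat Y_k|)$. For each $k$ we glue the networks over $i$, and then
we apply Lemma~\ref{lem:long}.

We have $\sum_i|X_i|=O(w+a)$. Since $|I^*|=w$, equation~\eqref{eq:length} gives
$\sum_k|\widehat Y_k|=O(w+b)$. The total time is therefore
$\tO(bw+aw+ab+\ell)=\tO(w\ell/\mu)$.
\end{proof}

\subsection{Leaders and dictionaries}

We begin with the \emph{root} task, of type $\BR$ on $\tau\times\sigma$. We
process the generated tasks one class at a time, in order of decreasing area,
discarding duplicates. There are $O(\log^2n)$ classes. Thin tasks receive gadgets
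from Lemma~\ref{lem:thin}. A class of thick tasks is processed as follows.

\begin{enumerate}
\item Run both scans for every task in the class.
\item For each $J$, the \emph{row leaders} are the $\lceil K/m\rceil$ tasks with
vertical side $J$ that cover the most of $J$. For each $I$, the \emph{column
leaders} are the $\lceil K/n\rceil$ tasks with horizontal side $I$ that cover the
most of $I$. Ties are broken arbitrarily. If there are fewer tasks than this, all
of them are leaders.
\item Generate the children of every row leader and every column leader.
\item Give every other task a gadget, using the next lemma.
\end{enumerate}

\begin{lemma}[Dictionaries]\label{lem:dict}
The gadgets for all non-leaders of one class can be built in
$\tO\bigl((nm/K)^2+nm/\mu\bigr)$ time.
\end{lemma}
\begin{proof}
Assume that a non-leader exists. Let $U=n/|I|$ be the number of possible
horizontal sides in this class, and put $x=\lceil K/m\rceil$. For each $J$ that
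occurs in a non-leader, the horizontal sides of its row leaders form a set of
exactly $x$ of these $U$ candidates. There are at most $m$ such sets. By
averaging, any subfamily has a candidate that lies in at least an $x/U$ fraction
of its sets. The greedy algorithm therefore finds a hitting set $\mathcal I$ of
size $O((U/x)\log n)$, in time near-linear in the number of tasks. The total
length of the subcurves in $\mathcal I$ is $\tO(n/x)=\tO(nm/K)$.

In the same way, we find a set $\mathcal J$ of vertical sides that hits the
column leaders of every $I$ occurring in a non-leader. Its total length is
$\tO(m/\lceil K/n\rceil)=\tO(nm/K)$. Every non-leader now has a row donor with
$I^*\in\mathcal I$ and a column donor with $J^*\in\mathcal J$.

For all $I^*\in\mathcal I$ and $J^*\in\mathcal J$, compute the tables required by
Lemma~\ref{lem:thick}. The dyadic subrectangles of any one shape tile
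$I^*\times J^*$, so this takes $\tO((nm/K)^2)$ time in total. The tasks of one
class have total area at most $nm$. Hence the applications of
Lemma~\ref{lem:thick} take $\tO(nm/\mu)$ time.
\end{proof}

\subsection{Completing the algorithm}

Let $\Gamma$ be the union of all gadgets, with equal ports identified. The
algorithm accepts if and only if $\Gamma$ contains the first and last pairs of
$\tau\times\sigma$ and has a directed path from the first to the last.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We claim that $\Gamma$ connects the ends of every path of every generated task.
For a task with a gadget, this is (G1). For a leader, it follows from
Lemma~\ref{lem:split} by induction on the area. An $r$-matching of $\tau$ and
$\sigma$ is a path of the root task, so the algorithm accepts if
$\ddF(\tau,\sigma)\le r$. Conversely, suppose that it accepts. Cutting the
directed path at its ports and applying (G2) to each part gives a
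$(5r+5\eta)$-matching.

For the running time, consider a class of width $w$. The number of its leaders is
at most
\[
 \Bigl\lceil\frac Km\Bigr\rceil\frac m{|J|}
 +\Bigl\lceil\frac Kn\Bigr\rceil\frac n{|I|}\le\frac{4K}{w},
\]
so their widths sum to at most $4K$. By Lemma~\ref{lem:split}, the widths of all
generated tasks sum to $\tO(K)$, even before duplicates are discarded. The length
of a task is at most its area divided by $\mu$. So the lengths of all distinct
tasks sum to $\tO(nm/\mu)$. By~\eqref{eq:scan} and Lemma~\ref{lem:thin}, all
scans and all thin tasks take $\tO(K\mu+nm/\mu)$ time. With Lemma~\ref{lem:dict},
the time to build and search $\Gamma$ is
\[
 \tO\Bigl(K\mu+\frac{nm}{\mu}+\Bigl(\frac{nm}{K}\Bigr)^{2}\Bigr).
\]
Set $K=\max\{n,(nm)^{3/5}\}$, and let $\mu$ be the largest power of two not
exceeding $\sqrt{nm/K}$. Then $1\le\mu\le\sqrt m$. The first two terms are
$O(\sqrt{nmK})=O((nm)^{4/5}+n\sqrt m)$, and the third is at most $(nm)^{4/5}$.
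\end{proof}

%======================================================================
\section{Continuous and Discrete Fr\'echet Algorithms}\label{sec:approx}
%======================================================================

\begin{theorem}[Discrete gap decision]\label{thm:disc}
Let $\tau$ and $\sigma$ be sequences of $n$ and $m\le n$ points in a metric space
whose distances can be evaluated in constant time, and let $\delta>0$. One can
deterministically distinguish $\ddF(\tau,\sigma)\le\delta$ from
$\ddF(\tau,\sigma)>5\delta$ in $\tO((nm)^{4/5}+n\sqrt m)$ time.
\end{theorem}
\begin{proof}
Make every point a breakpoint, and apply Theorem~\ref{thm:gap} with $r=\delta$
and $\eta=0$.
\end{proof}

\begin{theorem}[Continuous gap decision]\label{thm:cont}
Let $\tau$ and $\sigma$ be polygonal curves in $\R^d$ with $n$ and $m\le n$
vertices, and let $\delta>0$ and $\eps\in(0,1]$. One can deterministically
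distinguish $\dF(\tau,\sigma)\le\delta$ from $\dF(\tau,\sigma)>(5+\eps)\delta$ in
$\tO_{d,\eps}((nm)^{4/5}+n\sqrt m)$ time.
\end{theorem}
\begin{proof}
Put $\eta=\eps\delta/10$ and $r=\delta+\eta$. Divide each segment of length
$\lambda$ into $\max\{1,\lceil2\lambda/\eta\rceil\}$ equal parts. Let $\tau'$ and
$\sigma'$ be the resulting point sequences, with the original vertices as
breakpoints. We do not construct them. A point is named by its segment and an
integer.

Take a continuous matching of cost $\rho$ between two subcurves that start and
end at subdivision points. Round each moving point back to the last subdivision
point it has passed. This moves each point by at most $\eta/2$, and so gives a
$(\rho+\eta)$-path. Conversely, linear interpolation turns a $\rho$-path into a
continuous matching of cost at most $\rho$, by convexity of the norm. Hence
\[
 \dF(\tau,\sigma)\le\ddF(\tau',\sigma')\le\dF(\tau,\sigma)+\eta.
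\]

On a segment with more than one part, consecutive points are at least $\eta/4$
apart. A ball of radius at most $5r$ thus contains $O(1/\eps)$ points of a
segment. We list them by intersecting the segment with the ball and rounding.
This gives (A1), with a constant that depends on $\eps$.

For (A2), move along the two segments at constant speeds from $s$ to $t$. By
convexity, the distance stays at most $\rho$. Rounding as above gives a
$(\rho+\eta)$-path, which can be evaluated with $O(1)$ arithmetic operations.

Apply Theorem~\ref{thm:gap} to $\tau'$ and $\sigma'$. It accepts if
$\dF(\tau,\sigma)\le\delta$. If it accepts, then
$\dF(\tau,\sigma)\le5r+5\eta=(5+\eps)\delta$.
\end{proof}

\begin{theorem}[Fr\'echet approximation]\label{thm:main}
Fix $d$ and $\eps\in(0,1]$. The continuous and the discrete Fr\'echet distance
between curves with $n$ and $m\le n$ vertices in $\R^d$ can each be approximated
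within a factor $5+\eps$, deterministically, in $\tO_{d,\eps}(n+(nm)^{4/5})$ time.
\end{theorem}
\begin{proof}
Blank~\cite{Bla26} computes a $(3+\eps)$-approximation of either distance in
$O_{d,\eps}((n+m^2)\log n)$ time. If $n>m^{3/2}$, then $m^2<(nm)^{4/5}$, and we
use that algorithm. Otherwise $n\sqrt m\le(nm)^{4/5}$, so
Theorems~\ref{thm:disc} and~\ref{thm:cont} take $\tO_{d,\eps}((nm)^{4/5})$ time.

Let $D$ be the distance. An $O(n)$-approximation of $D$ can be computed in
$O(n\log n)$ time. This is due to Colombe and Fox~\cite{CF21} in the continuous
case and to Bringmann and Mulzer~\cite{BM16} in the discrete case. If the
estimate is zero, then $D=0$. Otherwise it gives a geometric sequence with ratio
$1+\eps/12$ and $O(\eps^{-1}\log n)$ terms, which starts below $D$ and ends above
$D$.

Run binary search on this sequence, using the decision procedure with accuracy
$\eps/2$. It finds consecutive terms $\delta<\delta'$ with
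$\delta<D\le(5+\eps/2)\delta'$. We return $(5+\eps/2)\delta'$, which is at most
$(5+\eps/2)(1+\eps/12)D\le(5+\eps)D$.
\end{proof}

%======================================================================
\section{A Lower Bound in Metric Spaces}\label{sec:lower}
%======================================================================

In this section the algorithm has access to an oracle that returns the distance
between any two input points. We count only the calls to this oracle.

\begin{theorem}[Query lower bound]\label{thm:lower}
Fix an integer $A\ge2$. Consider a randomized algorithm that, for any two
$n$-point sequences in any metric space, distinguishes $\ddF\le1$ from
$\ddF\ge A$ with probability at least $2/3$. In the worst case it makes
$\Omega_A\bigl(n^{1+1/(50A^2)}\bigr)$ queries.
\end{theorem}

An $\alpha$-approximation solves this problem for $A=\lfloor\alpha\rfloor+1$,
which gives the bound in the introduction. As in lower bounds for distance
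oracles~\cite{TZ05}, we use a graph in which a deleted edge has no short detour.
In addition, our graph must be a union of monotone paths whose compositions do
not cross.

Let $L\ge2$ be the number of lanes, and set
\[
 h=2A,\qquad S=2(L+1)^{2h},\qquad H=8S,\qquad N=120A\,H^{6h+1}.
\]

\subsection{Separated monotone maps}

Let $\mathbb F$ be the free group on $g_1,\dots,g_L$.

\begin{lemma}[Separated words]\label{lem:words}
There is a homomorphism $w\mapsto f_w$ from $\mathbb F$ to the real M\"obius maps
such that, for every $w$ of length at most $h$ and every $z\in[0,N]$:
\begin{enumerate}
\item[\textup{(a)}] $|f_w(z)-z|\le N/H$;
\item[\textup{(b)}] $|f_w'(z)-1|\le1/H$;
\item[\textup{(c)}] $|f_w(z)-z|\ge30A$ if $w\neq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an indeterminate $t$, let
$a=\bigl(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\bigr)$ and
$b=\bigl(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\bigr)$. Send $g_k$ to
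$a^kb^k$, and let $W$ be the image of $w$. The entries of $W$ are integer
polynomials in $t$ of degree at most $2h$, and $W$ is the identity at $t=0$.
Since $W$ is a product of at most $2h$ matrices $a^{\pm k}$ and $b^{\pm k}$, the
absolute values of all coefficients of its four entries sum to at most $S$. The
M\"obius map of $W$ moves a point $x$ by $F/D$ and has derivative $D^{-2}$, where
\[
 F=W_{12}+(W_{11}-W_{22})x-W_{21}x^2,\qquad D=W_{21}x+W_{22}.
\]

Suppose that $w\neq1$. Substitute $a^kb^k$ for $g_k$ in the reduced word $w$.
Powers of the same letter become adjacent only in $g_kg_l^{-1}$ or
$g_k^{-1}g_l$ with $k\ne l$, and there they do not cancel. So we obtain a
nontrivial reduced word in $a$ and $b$. By Sanov's theorem~\cite{San47}, $a$ and
$b$ freely generate a free group when $t=2$. That group is torsion-free, so it
does not contain the negative of the identity. As $\det W=1$, the matrix $W$ is
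not scalar. Hence $F$ is a nonzero polynomial in $t$ and $x$.

Now set $t=H^{-3}$ and let $x\in[H,2H]$. Every term of $F$ and of $D-1$ is
divisible by $t$. Therefore $|F|\le4S/H=1/2$ and $|D-1|\le2S/H^2=1/(4H)$. It
follows that $|F/D|\le1$ and $|D^{-2}-1|\le1/H$.

A monomial $t^jx^i$ of $F$ lies between $H^{i-3j}$ and $4H^{i-3j}$. Since
$0\le i\le2$, different monomials have different exponents $i-3j$. For $w\ne1$,
let $E\ge-6h$ be the largest exponent that occurs. Its term has absolute value at
least $H^E$, while all other terms together contribute at most
$4SH^{E-1}=H^E/2$. Thus $|F/D|\ge H^{-6h}/4$.

Let $f_w$ be this map in the coordinate $z$ defined by $x=H(1+z/N)$.
Displacements are multiplied by $N/H$, which gives all three claims.
\end{proof}

\subsection{The instances}

Let $\tau=(p_0,\dots,p_N)$ and $\sigma=(q_0,\dots,q_N)$. The vertices $p_i$ and
$q_i$ both have \emph{index} $i$. Define a graph $G$ on these vertices with three
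kinds of edges.
\begin{itemize}
\item \emph{Curve edges} $p_ip_{i+1}$ and $q_iq_{i+1}$, of length $1/4$.
\item \emph{Corner edges} $p_iq_j$, of length $1$, whenever $i,j\le0.2N$ or
$i,j\ge0.8N$.
\item \emph{Lane edges} $p_iq_j$ with label $k$, of length $1$, whenever
$0.1N\le i\le0.9N$ and $|j-f_{g_k}(i)|\le1$.
\end{itemize}
Let $M$ be the set of integers in $[0.4N,0.6N]$. For $u\in(M\cup\{\bot\})^L$, we
obtain $G_u$ as follows. For each $k$ with $u_k\neq\bot$, delete the lane edges
$p_iq_j$ with label $k$ and $|i-u_k|\le5A$. The instance $u$ has the metric
$\min\{A,\operatorname{dist}_{G_u}\}$.

Each walk has a \emph{word}. A lane edge with label $k$ contributes $g_k$ when
traversed from $\tau$ to $\sigma$, and $g_k^{-1}$ in the other direction. Later
letters are written on the left. The \emph{value} of the walk is the resulting
element of $\mathbb F$.

Call a walk in $G$ \emph{central} if it has length less than $A$ and starts at an
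index in $[0.3N,0.7N]$. By Lemma~\ref{lem:words}(a), curve and lane edges of
total length less than $A$ change the index by at most $A(N/H+1)+4A\le N/20$. A
central walk therefore stays at indices in $[N/4,3N/4]$ and uses no corner edge.

\begin{lemma}[Tracking]\label{lem:track}
A central walk with value $w$ that starts at index $z$ ends at an index within
$5A$ of $f_w(z)$. If the starting indices of two central walks differ by at most
$1$, and so do their final indices, then the walks have the same value.
\end{lemma}
\begin{proof}
For each prefix of the walk, consider the difference between its final index and
$f_v(z)$, where $v$ is its value. A curve edge increases the absolute difference
by at most $1$. By Lemma~\ref{lem:words}(b), a lane edge multiplies it by at most
$1+1/H$ and then adds at most $2$. So it never exceeds $4A(1+1/H)^A\le5A$.

Let the two walks have values $w$ and $v$, and let the first start at index $z$.
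Then $|f_w(z)-f_v(z)|\le10A+3$. Applying $f_{v^{-1}}$ gives
$|f_{v^{-1}w}(z)-z|\le20A+6<30A$. The element $v^{-1}w$ has length less than $h$,
so $v=w$ by Lemma~\ref{lem:words}(c).
\end{proof}

\begin{lemma}[Gap]\label{lem:lbgap}
If some $u_k=\bot$, then $\ddF(\tau,\sigma)\le1$. Otherwise
$\ddF(\tau,\sigma)\ge A$.
\end{lemma}
\begin{proof}
Suppose that $u_k=\bot$, and write $f=f_{g_k}$. As $i$ increases by one,
$\lfloor f(i)\rfloor$ increases by $0$, $1$, or $2$. The pairs
$(i,\lfloor f(i)\rfloor)$ for $0.1N\le i\le0.9N$ thus form a path, once we insert
$(i,\lfloor f(i)\rfloor+1)$ before each increase by $2$. All these pairs are lane
edges. The corner edges extend this path to a $1$-matching.

Now let $u\in M^L$, and suppose that some matching has all its distances below
$A$. Each of its pairs $(p_i,q_j)$ with $i\in M$ is joined by a central walk in
$G_u$. These pairs are consecutive in the matching. By Lemma~\ref{lem:track}, all
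the walks have the same value $w$. Its exponent sum is $1$, so $w\neq1$.

The values of the prefixes of any such walk trace a walk from $1$ to $w$ in the
Cayley tree of $\mathbb F$. That walk must use the first edge of the tree path
from $1$ to $w$. A prefix of value $1$ ends on $\tau$, so this edge leads from
$1$ to some generator $g_k$, and $k$ depends only on $w$.

Choose a pair of the matching with $i=u_k$. Its walk leaves some vertex $p_{i'}$
along a lane edge with label $k$, directly after a prefix of value $1$.
Lemma~\ref{lem:track} gives $|i'-u_k|\le5A$. But this edge was deleted from
$G_u$, a contradiction.
\end{proof}

\subsection{Completing the lower bound}

A \emph{probe} $(k,z)$ asks whether $u_k=z$.

\begin{lemma}[Simulation]\label{lem:sim}
Every distance query can be answered with at most $21A^2$ probes.
\end{lemma}
\begin{proof}
Let the query be $(v,v')$. Suppose first that the index of $v$ is outside
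$[0.3N,0.7N]$. An edge that can be deleted has an end with index within $5A$ of
$M$, and a walk of length less than $A$ from that end changes the index by at
most $N/20$. So no walk of length less than $A$ from $v$ uses such an edge, and
the answer does not depend on $u$.

Otherwise, all walks in $G$ from $v$ to $v'$ of length less than $A$ are central.
If there are none, the answer is $A$. If there are some, they have a common value
$w$ by Lemma~\ref{lem:track}, and $w$ does not depend on $u$.

Consider a shortest walk from $v$ to $v'$ in $G_u$, and suppose that its length
is less than $A$. We claim that its word is reduced. If not, it traverses two
lane edges with the same label in opposite directions, separated by $s<4A$ curve
edges. This part has length $2+s/4$. Its ends lie on the same curve, and by
Lemma~\ref{lem:words}(b) their indices differ by at most $s+3$. Curve edges join
them at length at most $(s+3)/4$, a contradiction.

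The walk therefore has fewer than $A$ lane edges, and they spell the reduced word
of $w$. Each of them has a known label. By Lemma~\ref{lem:track}, its end on
$\tau$ is within $5A$ of a position determined by $v$ and a prefix of $w$. For
each such label $k$ and position, probe $(k,z)$ for all $z\in M$ within $10A$ of
the position. These at most $A(20A+1)$ probes reveal which of the candidate lane
edges are present, and this determines the answer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:lbgap} and~\ref{lem:sim}, an algorithm with $q$ queries
decides whether $u$ has an entry $\bot$ using $q'\le21A^2q$ probes. We bound $q'$
by a standard coupling argument.

Choose $u\in M^L$ and $k\in\{1,\dots,L\}$ uniformly at random. Let $u^{(k)}$ be
$u$ with entry $k$ replaced by $\bot$. With the same random bits, the runs on $u$
and $u^{(k)}$ coincide unless the run on $u$ probes $(k,u_k)$. This event must
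therefore have probability at least $1/3$.

Fix $k$, the random bits, and all entries other than $u_k$. Suppose that the run
on $u^{(k)}$ probes $c\le|M|$ distinct positions of lane $k$. Then the run on $u$
probes $(k,u_k)$ with probability $c/|M|$. Its expected number of probes in lane
$k$ is at least
\[
 \frac{(1+2+\dots+c)+(|M|-c)\,c}{|M|}\ge\frac c2.
\]
So the probability of the event is at most $2/|M|$ times the expected number of
probes in lane $k$. Averaging over all choices gives $1/3\le2q'/(L|M|)$. Hence
$q=\Omega(LN/A^2)$.

Finally, $N=\Theta_A(L^{48A^2+4A})$, and $48A^2+4A\le50A^2$. Given a large $n$,
choose the largest $L$ with $N+1\le n$, and pad both sequences by repeating their
last points. Then $N=\Theta_A(n)$ and $L=\Omega_A(n^{1/(50A^2)})$.
\end{proof}

%======================================================================
\section{Discussion}\label{sec:discussion}
%======================================================================

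Our running time comes from the cost $(n/x)^2$ of comparing two dictionaries.
Replacing only one curve keeps the factor at $3$, but that term becomes $n^2/x$.
Balancing it against $xn\mu$ and $n^2/\mu$ gives the exponent $5/3$
of~\cite{HO26} again. We have not improved that exponent for factor $3+\eps$.

Theorem~\ref{thm:lower} rules out $n^{1+o(1)}$ time for every constant factor in
general metric spaces. It does not apply to $\R^d$, where the whole input can be
read in linear time. Its exponent is also small, and it leaves a wide gap below
the known algorithms.

\begin{openproblem}
Can the Fr\'echet distance be approximated within $3+\eps$ in
$O(n^{5/3-\gamma})$ time for some $\gamma>0$? In fixed dimension, is $n^{1+o(1)}$
time possible?
\end{openproblem}

\begin{openproblem}
In general metric spaces, $O(n^{1+\gamma})$ time requires a factor
$\Omega(\gamma^{-1/2})$ by Theorem~\ref{thm:lower}. Is a factor polynomial in
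$1/\gamma$ achievable in this time?
\end{openproblem}

\end{document}
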